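\documentclass[leqno,12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{times}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\renewcommand{\H}{\operatorname H}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\BG}{\operatorname{BG}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\APL}{A_{\mathrm{PL}}}
\newcommand{\hq}{/\!\!/}

\numberwithin{equation}{section}
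\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title[The rational homotopy type of Bogomolov--Guan manifolds]
{The rational homotopy type of Bogomolov--Guan manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rational homotopy type of every Bogomolov--Guan manifold. A model is the rational cohomology ring of the generalized Kummer variety of the same dimension, equipped with an explicit differential. In particular, the rational homotopy type depends only on the dimension.

From the model we find all nontrivial triple Massey products of classes of degree two. Such products exist as soon as the complex dimension is at least four. This sharpens the nonformality theorem of R\'ios Ortiz: there is an obstruction in degree five, the lowest degree in which a simply connected space can have one.

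The proof presents a Bogomolov--Guan manifold as a nonalgebraic twist of a generalized Kummer variety. It joins the cochain algebras of the two manifolds by a one-parameter family which carries a weight grading from mixed Hodge theory.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

By Sullivan's theory \cite{Sul77}, the rational homotopy type of a simply connected compact manifold is encoded by any commutative differential graded algebra (cdga) quasi-isomorphic to its algebra of polynomial forms. Such a cdga is called a \emph{model}. For a compact K\"ahler manifold one may take the cohomology ring with zero differential \cite{DGMS75}; that is, the manifold is formal. For a non-K\"ahler complex manifold there is no general recipe.

The manifolds of Guan \cite{Gua95a,Gua95b} and Bogomolov \cite{Bog96a} are a natural test case. They are compact, simply connected and holomorphic symplectic, and are built in the same way as Beauville's generalized Kummer varieties \cite{Bea83}, but they are not K\"ahler. Following work of Guan in complex dimension four \cite{Gua25}, R\'ios Ortiz \cite{RO26} proved that they are never formal. His obstruction is an $a$-Massey product of degree eight on a singular quotient of a nilmanifold, dominated by the manifold in question. He then asked how much of the homotopy type of the smooth manifold can be recovered from such quotients and their strata \cite[\S6]{RO26}. We answer this question for the rational homotopy type, by giving an explicit finite-dimensional model.

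Let us recall the construction. Fix $n\ge2$ and put $m=n+1$. Let $\cL$ be a line bundle of degree $mt\neq0$ on an elliptic curve $E$, where $t\in\Z$, and let $|\lambda|>1$. The Kodaira surface $S=\cL^\times/\langle\lambda\rangle$ is a principal bundle over $E$ under the elliptic curve $F=\C^\times/\langle\lambda\rangle$. Let $W\subset S^{[m]}$ be the zero fiber of the summation map from the Douady space to $E$. Then $W/F$ is a holomorphic symplectic orbifold, and there is a finite map
\begin{equation}\label{eq:bogomolov}
Q_{n,t}\longrightarrow W/F
\end{equation}
of degree $m^2$ from a compact simply connected holomorphic symplectic manifold of complex dimension $2n$; see \cite{Bog96a} and \cite[Theorem~3.3]{BKKY22}.

\begin{Def}
As in \cite{RO26}, a \emph{$\BG_n$-manifold} is a compact complex manifold deformation equivalent to some $Q_{n,t}$.
\end{Def}

Let $A$ be an abelian surface and let $K_n(A)\subset A^{[m]}$ be its generalized Kummer variety. It resolves $A_0/S_m$, where $A_0\subset A^m$ is the kernel of the sum. For $g\in S_m$, let $|g|$ be $m$ minus the number of cycles of $g$. G\"ottsche and Soergel \cite{GS93} proved that
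\begin{equation}\label{eq:sectors}
\H^*(K_n(A);\Q)\cong\Bigl(\bigoplus_{g\in S_m}\H^{*-2|g|}(A_0^g;\Q)\Bigr)^{S_m},
\end{equation}
and Fu, Tian and Vial \cite{FTV19} identified the cup product with an explicit product on the right-hand side, recalled in \eqref{eq:product}. Choose a basis $x,w,u,v$ of $\H^1(A;\Q)$ with $\int_Axwuv=1$, and let $x_i,w_i,u_i,v_i$ be its pullbacks from the $i$-th factor. These classes generate the cohomology of every connected component of every $A_0^g$.

Our main result is the following.

\begin{Thm}\label{thm:main}
Let $D$ act on the cohomology of each component of each $A_0^g$ as the derivation given by
\begin{equation}\label{eq:D}
Dx_i=Dw_i=Du_i=0,\qquad Dv_i=\sum_{k=1}^mx_kw_k-m\,x_iw_i.
\end{equation}
Then, under \eqref{eq:sectors}, the pair $\bigl(\H^*(K_n(A);\Q),D\bigr)$ is a cdga, and it is a model over $\Q$ of every $\BG_n$-manifold. In particular, all $\BG_n$-manifolds have the same rational homotopy type.
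\end{Thm}

Every question about rational Massey products on these manifolds thus becomes a finite computation. We carry it out completely for triple products of classes of degree two.

\begin{Thm}\label{thm:massey}
Let $X$ be a $\BG_n$-manifold with $n\ge2$. There is a basis $a,b,c,p,q,\delta$ of $\H^2(X;\Q)$ with the following properties. Put $N_0=\Span\{a,b,c\}$, and let $N=N_0$ if $n\ge3$ and $N=N_0\oplus\Q\delta$ if $n=2$.
\begin{enumerate}
\item The kernel of $\Sym^2\H^2(X;\Q)\to\H^4(X;\Q)$ is $b\cdot N$.
\item For classes $z_1,z_2,z_3\in\H^2(X;\Q)$, the Massey product $\langle z_1,z_2,z_3\rangle$ is defined and does not contain zero if and only if the following hold: $z_2$ is a nonzero multiple of $b$; the classes $z_1,z_3$ span a plane in $N$; and, when $n=2$, this plane is not contained in $N_0$.
\end{enumerate}
In particular, $\langle a,b,b\rangle$ is nontrivial for $n\ge3$, and $\langle\delta,b,b\rangle$ is nontrivial for $n=2$.
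\end{Thm}

Nonformality is therefore detected on $X$ itself by an ordinary triple product in $\H^5(X;\Q)$. A simply connected space has no nontrivial Massey product of smaller degree.

\subsection{Strategy of proof}

Take $A=E\times F$. The variety $K=K_n(A)$ is fibered over $\P^n$, and $Q_{n,t}$ is obtained from it by regluing with translations along the fibers. The only nonalgebraic ingredient of this operation is the projection $\tau:\C^\times\to F$. On first cohomology, $\tau$ raises Hodge weights from one to two. If $\hbar$ is a variable of weight $-1$, then $\hbar\tau^*$ preserves weights.

Substituting $\hbar\tau^*$ for $\tau^*$, we construct a weight-graded cdga over $\Q[\hbar]$ which is a model of $Q_{n,t}$ at $\hbar=1$ and of $K$ at $\hbar=0$. Since $\H^i(K)$ is pure of weight $i$, only the first-order term of this family matters. That term is the derivation $D$.

The substitution makes sense when the translations form a constant group $F^\ell$. Here they form a group scheme which degenerates over the discriminant. To deal with this, we write both manifolds as homotopy colimits of quotients by constant tori, indexed by intervals in the lattice of partitions of $\{1,\dots,m\}$. The construction is functorial, so $D$ commutes with the correspondences that give \eqref{eq:sectors}. This reduces its computation to that of a Chern class on an abelian variety.

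\subsection{Relation with previous work}

The summand $g=1$ of our model is the rational form of the invariant algebra $\cA_n$ of \cite{RO26}, and we keep most of the notation used there. That algebra is a model of the singular quotient. Kurnosov and R\'ios Ortiz \cite{KRO26} have since decomposed the cohomology of $Q_{n,t}$ additively into sectors computed by invariant forms, and proved that its Fr\"olicher spectral sequence degenerates. They also identified $b$ with a multiple of the class of the Lagrangian fibration, and found its annihilator among the degree-two classes coming from the quotient. The additive consequences of Theorem~\ref{thm:main} should be credited to them. To our knowledge, no model of the smooth manifolds was known.

Abasheva \cite[Remark~6.3.13]{Aba24} observed that $Q_{n,t}$ is a Shafarevich--Tate twist of $K_n(E\times F)$; Proposition~\ref{prop:twist} proves the precise version that we need. The use of weights to control homotopy types goes back to \cite{DGMS75,Mor78,Nav87}, and we rely on its functorial form, due to Cirici and Horel \cite{CH20}. Lemma~\ref{lem:decalage} is a variant of their purity argument, based on Deligne's d\'ecalage \cite[1.3.3]{Del71}. The main new construction is the weight-graded family of Section~\ref{sec:twist}.

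\section{Models, weights, and purity}\label{sec:preliminaries}

Cohomology has rational coefficients throughout. A \emph{variety} is a reduced separated scheme of finite type over $\C$.

We work in the $\infty$-category of $\Z$-graded cdgas over $\Q$, with quasi-isomorphisms inverted. Limits and tensor products of cdgas are thus derived, and a natural equivalence is an equivalence of functors to this $\infty$-category. A model of a space $X$ is a cdga equivalent to $\APL(X)$. For connected cdgas in nonnegative degrees this is the usual notion, because a minimal Sullivan algebra is also cofibrant among $\Z$-graded cdgas.

Let $z_1,z_2,z_3$ be closed elements of degree two with $z_1z_2=d\xi$ and $z_2z_3=d\xi'$. Their \emph{Massey product} is the coset
\[
\langle z_1,z_2,z_3\rangle=[\xi z_3-z_1\xi']+z_1\H^3+z_3\H^3\subset\H^5 .
\]
It is preserved by quasi-isomorphisms. It is \emph{nontrivial} if it does not contain zero, in which case the cdga is not formal over any field of characteristic zero.

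A \emph{weighted cdga} is a cdga with a second $\Z$-grading, the weight, which is preserved by $d$ and additive under products.

\begin{Thm}[Cirici--Horel]\label{thm:CH}
There is a contravariant functor $\cW$ from varieties to the $\infty$-category of weighted cdgas which, after forgetting weights, is naturally equivalent to $\APL$. The induced grading on $\H^*(Y)$ splits Deligne's weight filtration.
\end{Thm}

This functor is constructed in \cite[\S\S3--6 and \S8]{CH20}, from Navarro Aznar's mixed Hodge complexes and a monoidal splitting of the weight filtration over $\Q$; see also \cite[\S5]{EH24}. It appears there as a lax symmetric monoidal functor to graded complexes, and the diagonal maps supply the products. We use only two facts about the weights: $\H^i(Y)$ has weight $i$ for $Y$ smooth and projective, and $\H^1(\Gm)$ has weight two.

Give $\hbar$ degree zero and weight $-1$, and let $\cM$ be a weighted cdga over $\Q[\hbar]$. We may represent $\cM$ by a cofibrant, hence flat, $\Q[\hbar]$-algebra. Put
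\[
\cM|_0=\cM/\hbar\cM,\qquad \cM|_1=\cM/(\hbar-1)\cM .
\]
The first of these is again weighted. The \emph{Bockstein operator} $D$ on $\H^*(\cM|_0)$ is defined by $D[y]=[y']$ whenever $dy=\hbar y'$. It is a derivation of degree one and square zero, natural in $\cM$.

\begin{Lem}\label{lem:decalage}
Suppose that, for every $i$, the weights of $\H^i(\cM)$ are bounded above and $\H^i(\cM|_0)$ is of weight $i$. Then $\cM|_1$ is equivalent to $(\H^*(\cM|_0),D)$.
\end{Lem}

\begin{proof}
Put $C=\cM|_1$. Since $\hbar$ is injective, the weight-$k$ part of $\cM$ maps isomorphically onto a subcomplex $C_k\subset C$. These subcomplexes form a decreasing, exhaustive and multiplicative filtration, and $C_k/C_{k+1}$ is the weight-$k$ part of $\cM|_0$. Its cohomology lies in degree $k$. Hence $\H^i(C_{k+1})\to\H^i(C_k)$ is bijective for $i\ne k,k+1$ and surjective for $i=k+1$. As $\H^i(C_k)=0$ for $k\gg0$, we obtain
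\begin{equation}\label{eq:filtration}
\H^i(C_{i+1})=0,\qquad \H^i(C_i)\twoheadrightarrow\H^i(C_{i-1})\xrightarrow{\ \sim\ }\H^i(C).
\end{equation}

Let $C'\subset C$ be the sub-cdga whose degree-$i$ part is $\{y\in C_i^i:dy\in C_{i+1}\}$. Then $\H^i(C')$ is the image of $\H^i(C_i)$ in $\H^i(C_{i-1})$. By \eqref{eq:filtration}, the inclusion $C'\to C$ is a quasi-isomorphism.

Sending $y$ to its class in $\H^i(C_i/C_{i+1})$ defines a surjective morphism of cdgas $C'\to(\H^*(\cM|_0),D)$. Its kernel $I$ is given by $I^i=C_{i+1}^i+dC_i^{i-1}$. Since $\H^i(C_{i+1})=0$, a closed element of $I^i$ lies in $dC_i^{i-1}\subset dI^{i-1}$. Thus $I$ is acyclic.
\end{proof}

The following observation will be used twice.

\begin{Lem}\label{lem:gysin}
Let $\varphi:Y\to Y'$ be a morphism of smooth projective varieties. Suppose that $\H^*(Y)$ and $\H^*(Y')$ carry derivations $D$ of degree one which commute with $\varphi^*$ and satisfy $\int\circ\,D=0$. Then they commute with $\varphi_*$.
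\end{Lem}

\begin{proof}
The map $\varphi_*$ preserves parity. For $y\in\H^i(Y)$ and $y'\in\H^*(Y')$ we therefore have
\[
\int D(\varphi_*y)\,y'=(-1)^{i+1}\!\int\varphi_*y\,Dy'=(-1)^{i+1}\!\int y\,D\varphi^*y'=\int\varphi_*(Dy)\,y' .
\]
Now apply Poincar\'e duality.
\end{proof}

\section{The orbifold algebra and its Massey products}\label{sec:algebra}

This section is purely algebraic. Let $\cK_n$ be the right-hand side of \eqref{eq:sectors}. For $y\in\H^*(A_0^g)$ and $y'\in\H^*(A_0^h)$, let $j:A_0^g\cap A_0^h\to A_0^{gh}$ be the inclusion and put $k=|g|+|h|-|gh|$. Define
\begin{equation}\label{eq:product}
y\cdot y'=
\begin{cases}
(-1)^{k/2}\,j_*\bigl(y|_{A_0^g\cap A_0^h}\;y'|_{A_0^g\cap A_0^h}\bigr)&\text{if $j$ has complex codimension $k$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This is the orbifold product of Fantechi--G\"ottsche \cite{FG03}, whose obstruction bundles are trivial on an abelian variety, with the sign used in \cite{FTV19}. It makes $\cK_n$ a graded commutative algebra. The contribution of a conjugacy class to $\cK_n$ is called a \emph{sector}.

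\begin{Lem}\label{lem:cdga}
Formula \eqref{eq:D} makes $\cK_n$ a cdga. Up to isomorphism, it depends neither on $A$ nor on the basis $x,w,u,v$.
\end{Lem}

\begin{proof}
The algebra $\H^*(A_0)$ is the exterior algebra on the four families $x_i,w_i,u_i,v_i$, each having sum zero. Since $\sum_iDv_i=0$, formula \eqref{eq:D} defines an $S_m$-equivariant differential on it.

Let $G\subset S_m$ be a subgroup and let $C$ be a component of $A_0^G$. Then $\H^*(C)$ is the quotient of $\H^*(A_0)$ which identifies, in each family, the generators with indices in the same $G$-orbit. Hence $D$ descends to $\H^*(C)$ and commutes with restrictions. The top class of $C$ has the largest possible number of $v$-factors, and $D$ lowers this number, so $\int_C\circ\,D=0$. By Lemma~\ref{lem:gysin}, $D$ commutes with the maps $j_*$. It is therefore a derivation for \eqref{eq:product}.

The algebra $\cK_n$ depends only on the oriented real torus underlying $A$. Two admissible bases differ by an element of $\mathrm{SL}(\H^1(A))$. This group acts on each $\H^*(C)$, compatibly with restrictions and with $S_m$, and it fixes the top classes. It thus commutes with the maps $j_*$ and acts on $\cK_n$ by algebra automorphisms. These conjugate the differentials attached to the different bases.
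\end{proof}

\subsection{Low-degree cohomology}

Let $\cA_n=\H^*(A_0)^{S_m}$ be the identity sector. For a monomial in $x,w,u,v$, let $\sigma$ denote the sum of its $m$ pullbacks; for example $\sigma(xu)=\sum_ix_iu_i$. Put
\begin{gather*}
a=\sigma(xu),\quad b=\sigma(xw),\quad c=\sigma(wu),\quad p=\sigma(xv),\quad q=\sigma(wv),\quad r=\sigma(uv),\\
\kappa=\sigma(xwu),\quad\alpha=\sigma(xuv),\quad\beta=\sigma(xwv),\quad\gamma=\sigma(wuv).
\end{gather*}
The invariant tensors of the permutation representation are spanned by products of power sums, and the linear power sums vanish on $A_0$. Hence these ten elements and $\sigma(xwuv)$ generate $\cA_n$. The ten elements are nonzero, as one sees by evaluating on $(1,1,-2,0,\dots,0)$, and they have distinct multidegrees in $(x,w,u,v)$.

Since $m\ge3$, the variety $A_0^{(12)}\cong A^{m-2}$ is connected. For $y\in\H^*(A_0^{(12)})^{S_{m-2}}$, let $\delta(y)$ be the element of the transposition sector whose $(12)$-component is $y$, and put $\delta=\delta(1)$. If $\bar z$ denotes the restriction of $z\in\cA_n$ to $A_0^{(12)}$, then $z\,\delta(y)=\delta(\bar zy)$. The invariant classes of degree one on $A_0^{(12)}$ have basis $x_1,w_1,u_1,v_1$. All remaining sectors start in degree at least four. Thus $\cK_n^1=0$, and we have the bases
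\begin{align*}
\cK_n^2:&\quad a,\ b,\ c,\ p,\ q,\ r,\ \delta,\\
\cK_n^3:&\quad\kappa,\ \alpha,\ \beta,\ \gamma,\ \delta(x_1),\ \delta(w_1),\ \delta(u_1),\ \delta(v_1).
\end{align*}
By \eqref{eq:D}, all of these elements are closed except for
\begin{equation}\label{eq:low-D}
\begin{gathered}
Dr=m\kappa,\qquad D\alpha=ba,\qquad D\beta=b^2,\qquad D\gamma=bc,\\
D\delta(v_1)=\delta(\bar b-mx_1w_1).
\end{gathered}
\end{equation}
The first line is the computation of \cite[\S3]{RO26}.

\begin{Lem}\label{lem:low}
The space $\H^2(\cK_n)$ has basis $a,b,c,p,q,\delta$, and $\H^3(\cK_n)$ has basis $\delta(x_1)$, $\delta(w_1)$, $\delta(u_1)$. With $N$ as in Theorem~\ref{thm:massey}, the kernel of $\Sym^2\H^2(\cK_n)\to\H^4(\cK_n)$ is $b\cdot N$.
\end{Lem}

\begin{proof}
As an algebra, $\cK_n$ is the cohomology of a hyper-K\"ahler manifold of dimension at least four (Theorem~\ref{thm:FTV}). Hence $\Sym^2\cK_n^2\to\cK_n^4$ is injective \cite{Ver96,Bog96b}, and in particular $ba,b^2,bc$ are independent.

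The classes $\bar b$ and $x_1w_1$ correspond to the quadratic forms $\sum_i\zeta_i^2$ and $\zeta_1^2$ on
\[
\Bigl\{\zeta\in\Q^m:\zeta_1=\zeta_2,\ \sum_i\zeta_i=0\Bigr\}.
\]
These forms have ranks $m-2$ and $1$. So the two classes are independent for $n\ge3$, while $\bar b=6x_1w_1$ for $n=2$. In both cases $D\delta(v_1)\ne0$, and the two bases follow from \eqref{eq:low-D}.

Let $H=\Span\{a,b,c,p,q\}$. An element of $\Sym^2\H^2(\cK_n)$ has the form $P+k\delta^2+z\delta$, with $P\in\Sym^2H$, $k\in\Q$ and $z\in H$. In $\cK_n$, the term $P+k\delta^2$ is supported on even permutations and $z\delta=\delta(\bar z)$ on transpositions. The element is therefore exact if and only if
\[
P+k\delta^2\in b\cdot N_0\qquad\text{and}\qquad\bar z\in\Q\,(\bar b-mx_1w_1).
\]
By multidegree, the second condition forces $z\in\Q b$. It holds for $z=b$ exactly when $n=2$.
\end{proof}

\subsection{Triple products}

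\begin{Prop}\label{prop:massey}
Statement \textup{(2)} of Theorem~\ref{thm:massey} holds in $\cK_n$.
\end{Prop}

\begin{proof}
A defined product with a zero entry is trivial, so let $z_1,z_2,z_3$ be nonzero. By Lemma~\ref{lem:low} and unique factorization in the symmetric algebra, the product is defined in exactly two cases:
\begin{itemize}
\item $z_2\in\Q b$ and $z_1,z_3\in N$;
\item $z_2\in N$ and $z_1,z_3\in\Q b$.
\end{itemize}
Define a linear map $z\mapsto\xi_z$ on $N$ by $\xi_a=\alpha$, $\xi_b=\beta$, $\xi_c=\gamma$ and, if $n=2$, $\xi_\delta=2\delta(v_1)$. Then $D\xi_z=bz$. The product $\langle b,z,b\rangle$ contains $\xi_zb-b\xi_z=0$, which settles the second case.

It remains to study $\langle z,b,z'\rangle$ for $z,z'\in N$. It is represented by
\[
\mu(z\wedge z')=\xi_zz'-z\xi_{z'}.
\]
So it is trivial if $z,z'$ are dependent, and otherwise its triviality depends only on the plane that they span.

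\emph{The case $n\ge3$.} The representative lies in $\cA_n$. By Lemma~\ref{lem:low}, the indeterminacy lies in the transposition sector. As $D$ preserves sectors, it suffices to show that $\mu:\bigwedge^2N_0\to\H^5(\cA_n)$ is injective. The elements
\[
\mu(a\wedge b)=b\alpha-a\beta,\qquad\mu(a\wedge c)=c\alpha-a\gamma,\qquad\mu(b\wedge c)=c\beta-b\gamma
\]
have the distinct multidegrees $(2,1,1,1)$, $(1,1,2,1)$ and $(1,2,1,1)$, while $D$ has multidegree $(1,1,0,-1)$. From the list of generators of $\cA_n$, homogeneous primitives would have to be multiples of $pr$, $r^2$ and $qr$. The differentials of these are multiples of $p\kappa$, $r\kappa$ and $q\kappa$. We are reduced to proving that each of the triples
\[
(b\alpha,\ a\beta,\ p\kappa),\qquad(c\alpha,\ a\gamma,\ r\kappa),\qquad(c\beta,\ b\gamma,\ q\kappa)
\]
is linearly independent.

Up to signs, each triple consists of $\sigma(yy')\sigma(yy''y''')$ and its cyclic permutations in $y',y'',y'''$, where $(y,y',y'',y''')$ is an ordering of $x,w,u,v$. Contract with the vector $(0,0,1,-1,0,\dots,0)$ in the $y'$-direction, and with $(1,-1,0,\dots,0)$ in both the $y''$- and the $y'''$-direction. The element just written becomes $\pm(y_3-y_4)(y_1+y_2)\ne0$. The other two become zero, because the two vectors have disjoint supports. By symmetry, the triple is independent.

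\emph{The case $n=2$.} The cdga $\cA_2$ satisfies Poincar\'e duality in dimension eight, and $\H^3(\cA_2)=0$ by Lemma~\ref{lem:low}. Hence $\H^5(\cA_2)=0$, and planes in $N_0$ give trivial products.

Any other plane has a basis $z=\delta+z_0$, $z'$, with $z_0,z'\in N_0$ and $z'\ne0$. On $A_0^{(12)}=\{(s,s,-2s)\}\cong A$ we have
\[
\overline{\sigma(yy')}=6\,y_1y_1',\qquad\overline{\sigma(yy'v)}=-6\,y_1y'_1v_1 .
\]
Put $V_0=\Span\{x_1,w_1,u_1\}$. Then $\bar z'$ is a nonzero element of $\bigwedge^2V_0$, and $\xi_{z'}$ restricts to $-\bar z'v_1$. It follows that
\[
\mu(z\wedge z')=\mu(z_0\wedge z')+3\,\delta(\bar z'v_1).
\]
Choose $y\in V_0$ with $\bar z'v_1y\ne0$. For $\omega\in\cK_2^5$, let $\Phi(\omega)\in\cA_2^8\cong\Q$ be the identity component of $\omega\,\delta(y)$. Since $\delta(y)$ is closed and $\cA_2^7=0$, the functional $\Phi$ vanishes on exact elements. By \eqref{eq:product}, it vanishes on the sectors of even permutations, and $\Phi(\delta(\eta))$ is a fixed nonzero multiple of $\int_A\eta y$. Thus $\Phi(\mu(z\wedge z'))\neq0$.

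Finally, $\Phi$ vanishes on $N\cdot\H^3(\cK_2)$, which contains the indeterminacy. Indeed, let $y'\in V_0$. The product $\delta\cdot\delta(y')$ is supported on even permutations. For $z''\in N_0$, we have $\bar z''y'y\in\bigwedge^4V_0=0$.
\end{proof}

\section{A model for twisted varieties}\label{sec:twist}

Let $\tau:\C^\times\to F$ be the projection. For $\theta\in\H^1(F)$, put $\per(\theta)=\int_{|z|=1}\tau^*\theta$; this is a nonzero rational linear form. Choose a line bundle $L$ on $E$ with $L^m\cong\cL$, so that $\deg L=t$. Put
\[
B=\Bigl\{e\in E^m:\sum_ie_i=0\Bigr\},\qquad\P=B/S_m=|m\cdot0|\cong\P^n .
\]
We regard a point $\Delta\in\P$ as a subscheme of $E$ of length $m$. Weil restriction along the universal divisor \cite[\S7.6]{BLR90} gives smooth commutative group schemes $\cU$ and $\cG$ over $\P$, and a $\cU$-torsor $R$, with fibers
\[
\cU_\Delta=\Mor(\Delta,\Gm),\qquad\cG_\Delta=\Mor(\Delta,F),\qquad R_\Delta=\{\text{generators of }L|_\Delta\}.
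\]
If $\Delta$ has $\ell$ distinct points, then $\cU_\Delta$ and $\cG_\Delta$ are the products of a vector group with $\Gm^\ell$ and with $F^\ell$, respectively. In particular they are connected. Composition with $\tau$ is a holomorphic homomorphism $\tau:\cU\to\cG$.

\begin{Def}
A \emph{$\cG$-variety} is a variety $Y\to\P$ with an algebraic action $(f,y)\mapsto f*y$ of $\cG$. It is a $\cG$-variety \emph{over $B$} if a $\cG$-invariant lift $Y\to B$ is given. The \emph{twist} of $Y$ is the complex space
\[
Y^\tau=(Y\times_\P R)/\cU,\qquad\phi\cdot(y,\rho)=(\tau(\phi)*y,\ \phi\rho).
\]
\end{Def}

Local sections of $R$ identify $Y^\tau$ with $Y$ locally over $\P$.

\begin{Thm}\label{thm:twist}
For every $\cG$-variety $Y$ over $B$ there is a derivation $D_Y$ of $\H^*(Y)$, of degree one and square zero, with the following properties.
\begin{enumerate}
\item The derivations commute with pullback along $\cG$-equivariant morphisms covering a permutation of the coordinates of $B$.
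\item Let a subgroup $G\subset S_m$ act on $Y$ by such morphisms, lifting its action on $B$. If $\H^i(Y)^G$ is of weight $i$ for all $i$, then $(\H^*(Y)^G,D_Y)$ is a model of $Y^\tau/G$.
\item Let $\chi\in\Z^m$, and let $\cG$ act on $Y=B\times F$ by $f*(e,z)=(e,z+\sum_k\chi_kf(e_k))$. Then $D_Y$ vanishes on $\H^*(B)$, and
\[
D_Y\theta=\varepsilon\per(\theta)\sum_k\chi_k\,\mathrm{pr}_k^*c_1(L)\qquad\text{for }\theta\in\H^1(F),
\]
where $\varepsilon=\pm1$ depends only on sign conventions.
\end{enumerate}
\end{Thm}

We first treat twists by constant tori, then prove a descent statement, and finally combine the two.

\subsection*{Step 1: constant tori}

For a lattice $\Lambda$, put $T_\Lambda=\Lambda\otimes\Gm$ and $G_\Lambda=\Lambda\otimes(\Gm\times F)$. A \emph{pair} $(Z,\Lambda)$ is a variety $Z$ with an algebraic action of $G_\Lambda$. A morphism of pairs is a homomorphism of lattices together with an equivariant morphism of varieties.

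For $\psi\in\{0,\tau\}$, let $Z\hq_\psi T_\Lambda$ be the Borel construction for the action of $T_\Lambda$ through $(\mathrm{id},\psi):T_\Lambda\to G_\Lambda$. For an algebraic action of a group $H$, the bar construction gives the weighted cdga
\[
\cW(Z\hq H)=\lim_{[k]}\cW(H^k\times Z).
\]
All terms have cohomology in nonnegative degrees, so this limit commutes with forgetting weights. It is therefore a model of the Borel construction, with finite-dimensional cohomology in each degree. This applies to $Z\hq G_\Lambda$ and to $Z\hq_0T_\Lambda$, but not to $Z\hq_\tau T_\Lambda$.

\begin{Lem}\label{lem:constant}
There is a contravariant functor $\cM(Z,\Lambda)$ from pairs to weighted cdgas over $\Q[\hbar]$ with the following properties.
\begin{enumerate}
\item There are natural equivalences $\cM(Z,\Lambda)|_1\simeq\APL(Z\hq_\tau T_\Lambda)$ and $\cM(Z,\Lambda)|_0\simeq\cW(Z\hq_0T_\Lambda)$. The second preserves weights.
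\item In each degree, the cohomology of $\cM(Z,\Lambda)$ has weights bounded above.
\item Let $P$ be a line bundle on $B$. The Bockstein operator of $\cM(P^\times\times F,\Z)$ on $\H^*(B\times F)$ vanishes on $\H^*(B)$ and sends $\theta\in\H^1(F)$ to $\varepsilon\per(\theta)c_1(P)$, for a universal sign $\varepsilon$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $C$ be an augmented cdga whose cohomology is freely generated by $\H^2(C)$. Its augmentation ideal $I$ has cohomology in degrees at least two. The truncation map $\H^2(C)[-2]\to I$ therefore extends to an equivalence
\begin{equation}\label{eq:free}
\Sym(\H^2(C)[-2])\xrightarrow{\ \sim\ }C .
\end{equation}
It is natural in $C$, and the same construction for weighted cdgas is compatible with forgetting weights.

Let $H_T$ and $H_F$ be the spaces $\H^1(\Gm)$ and $\H^1(F)$, both placed in degree two, with their respective weights two and one. The bar construction identifies $\H^2(\mathrm BG_\Lambda)$ with $\H^1(G_\Lambda)$, respecting weights. Hence \eqref{eq:free} gives equivalences, natural in $\Lambda$,
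\[
\cW(\mathrm BG_\Lambda)\simeq\Sym\bigl(\Lambda^\vee\otimes(H_T\oplus H_F)\bigr),\qquad
\cW(\mathrm BT_\Lambda)\simeq\Sym(\Lambda^\vee\otimes H_T).
\]
Apply the naturality of \eqref{eq:free} to the pointed maps $\mathrm BT_\Lambda\to\mathrm BG_\Lambda$ induced by $(\mathrm{id},\psi)$. It identifies their effect on $\APL$, naturally in $\Lambda$, with the map of symmetric algebras induced by $(\mathrm{id},\psi^*):H_T\oplus H_F\to H_T$. For $\psi=0$ this is an identification of maps of weighted cdgas.

The linear map $(\mathrm{id},\hbar\tau^*)$ preserves weights. Using it, define
\begin{equation}\label{eq:M}
\cM(Z,\Lambda)=\cW(Z\hq G_\Lambda)\otimes_{\Sym(\Lambda^\vee\otimes(H_T\oplus H_F))}\Sym(\Lambda^\vee\otimes H_T)[\hbar].
\end{equation}
The space $Z\hq_\psi T_\Lambda$ is the homotopy pullback of $Z\hq G_\Lambda$ along $\mathrm BT_\Lambda\to\mathrm BG_\Lambda$. The base $\mathrm BG_\Lambda$ is simply connected, and all these spaces have cohomology of finite type. So $\APL$ takes this pullback to a tensor product \cite[\S15]{FHT01}. This proves (1); for $\psi=0$ the comparison map comes from algebraic morphisms and hence preserves weights.

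The last factor of \eqref{eq:M} is the quotient of $\Sym(\Lambda^\vee\otimes(H_T\oplus H_F))[\hbar]$ by the regular sequence $\theta-\hbar\tau^*\theta$, where $\theta$ runs over a basis of $\Lambda^\vee\otimes H_F$. Represent the structure map to $\cW(Z\hq G_\Lambda)$ by a morphism $\nu$ of weighted cdgas. The Koszul resolution gives
\begin{equation}\label{eq:koszul}
\cM(Z,\Lambda)\simeq\cW(Z\hq G_\Lambda)[\hbar]\otimes\textstyle\bigwedge(\hat\theta),\qquad d\hat\theta=\nu(\theta)-\hbar\,\nu(\tau^*\theta),
\end{equation}
with finitely many generators $\hat\theta$ of degree one and weight one. This is a finite extension of shifted copies of $\cW(Z\hq G_\Lambda)[\hbar]$. Since $\hbar$ has negative weight, (2) follows.

In case (3) we have $\cW(Z\hq G_\Lambda)\simeq\cW(B)$, so the classes of $B$ lift to cocycles of \eqref{eq:koszul}. The $F$-torsor is trivial, so $\nu(\theta)=d\eta$ for some $\eta$, while $\nu(\tau^*\theta)$ represents $\pm\per(\theta)c_1(P)$. Modulo $\hbar$, the element $\hat\theta-\eta$ is closed and restricts to $\pm\theta$ on the fiber $F$. It therefore represents $\pm\theta$ up to a class from $B$. Both signs are fixed by the convention for transgression. Since $d(\hat\theta-\eta)=-\hbar\,\nu(\tau^*\theta)$, we obtain (3).
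\end{proof}

\subsection*{Step 2: descent along partitions}

For partitions $\pi,\pi'$ of the set $\{1,\dots,m\}$, write $\pi\le\pi'$ if $\pi$ refines $\pi'$. For $e\in B$, let $\pi(e)$ be the partition recording which coordinates of $e$ coincide. Let $J$ be the finite poset of intervals $j=(\pi,\pi')$, where $\pi\le\pi'$, with an arrow
\[
(\pi_1,\pi_1')\longrightarrow(\pi_2,\pi_2')\qquad\text{if}\qquad\pi_1\le\pi_2\le\pi_2'\le\pi_1'.
\]
To $j=(\pi,\pi')$ we attach a Zariski open set and a lattice:
\[
V_j=\{e\in B:\pi(e)\le\pi\},\qquad\Lambda_j=\{\text{vectors in $\Z^m$ constant on the blocks of $\pi'$}\}.
\]
Both increase along the arrows of $J$.

For $e\in V_j$, the divisor $\Delta(e)=\sum_i[e_i]$ is a disjoint union of subdivisors indexed by the blocks of $\pi'$. The maps which are constant on each of these give embeddings
\[
T_{\Lambda_j}\times V_j\subset\cU\times_\P V_j,\qquad(\Lambda_j\otimes F)\times V_j\subset\cG\times_\P V_j,
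\]
compatible with $\tau$ and with the arrows of $J$. Put
\[
R_j=(R\times_\P V_j)/T_{\Lambda_j}.
\]
This is an open subset of a product of projective bundles over $V_j$, one for each block of $\pi'$. Thus $j\mapsto R_j$ is a diagram of varieties smooth over $B$.

\begin{Lem}\label{lem:descent}
For every reduced complex space $Y\to B$ of finite dimension, the natural map
\[
\APL(Y)\longrightarrow\lim_{j\in J^{\mathrm{op}}}\APL(Y\times_BR_j)
\]
is an equivalence.
\end{Lem}

\begin{proof}
We first show that, for each $e\in B$, the homotopy colimit of the fibers $(R_j)_e$ is contractible. The fiber is empty unless $j$ belongs to
\[
J_e=\{(\pi,\pi'):\pi(e)\le\pi\le\pi'\},
\]
and then it equals $R_{\Delta(e)}/T_{\Lambda_j}$, which depends only on $\pi'$. No arrow leaves $J_e$, so the homotopy colimit may be computed over $J_e$.

Let $I_e$ be the poset of partitions $\pi'\ge\pi(e)$, with arrows towards refinements. The projection $J_e\to I_e$, $(\pi,\pi')\mapsto\pi'$, has the left adjoint $\pi'\mapsto(\pi(e),\pi')$, and is therefore homotopy final. The poset $I_e$ has the terminal object $\pi(e)$. Hence the homotopy colimit is the quotient of $R_{\Delta(e)}$ by the maximal torus of $\cU_{\Delta(e)}$. This is an affine space.

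We now pass from fibers to total spaces; it suffices to work with the underlying complexes. Locally on its source, $p_j:Y\times_BR_j\to Y$ is the projection from a product with a complex ball, of dimension $d_j$ say. By Verdier duality for topological submersions \cite[\S3.3]{KS90}, the complex of sheaves $\mathcal C_j=\mathrm Rp_{j!}\Q[2d_j]$ corepresents the functor
\[
\mathcal F\longmapsto\mathrm R\Gamma(Y\times_BR_j,\,p_j^{-1}\mathcal F).
\]
The $\mathcal C_j$ thus form a diagram on $J$, with a map to $\Q_Y$. By base change, the stalk of $\mathcal C_j$ at a point over $e$ is the chain complex of $(R_j)_e$. By the first part of the proof, $\operatorname{hocolim}_J\mathcal C_j\to\Q_Y$ is a quasi-isomorphism. Applying $\mathrm{RHom}(-,\Q_Y)$ gives the lemma.
\end{proof}

\subsection*{Step 3: the weighted family}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
For $j\in J$, let $Z_j$ be the part of $Y\times_\P R$ over $V_j$. The torus $T_{\Lambda_j}$ acts on it through $R$, and $\Lambda_j\otimes F$ acts through $Y$. These actions are algebraic and commute, so $j\mapsto(Z_j,\Lambda_j)$ is a diagram of pairs. Define
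\[
\cM(Y)=\lim_{j\in J^{\mathrm{op}}}\cM(Z_j,\Lambda_j).
\]
This is functorial for the morphisms in (1), a permutation acting also on $J$ and on $\Z^m$. The limit is finite. Hence it commutes with forgetting weights and with specializing $\hbar$, and it preserves the bound in Lemma~\ref{lem:constant}(2).

For $\psi=0$, the variety $Z_j$ is a $T_{\Lambda_j}$-torsor over $Y\times_BR_j$. For $\psi=\tau$, use the isomorphism
\[
Y\times_\P R\longrightarrow Y^\tau\times_\P R,\qquad(y,\rho)\longmapsto([y,\rho],\rho).
\]
It carries the diagonal action of $\cU$ to the action on the second factor. So for this action $Z_j$ is a $T_{\Lambda_j}$-torsor over $Y^\tau\times_BR_j$. Lemmas~\ref{lem:constant}(1) and~\ref{lem:descent} now give natural equivalences
\begin{equation}\label{eq:fibers}
\cM(Y)|_0\simeq\cW(Y),\qquad\cM(Y)|_1\simeq\APL(Y^\tau).
\end{equation}
The first preserves weights, since the maps $Y\times_BR_j\to Y$ are algebraic. Let $D_Y$ be the Bockstein operator of $\cM(Y)$. Then (1) holds.

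For (2), take homotopy invariants under $G$. In characteristic zero this commutes with cohomology and with specializing $\hbar$, and $\APL(Y^\tau)^G\simeq\APL(Y^\tau/G)$. By \eqref{eq:fibers}, the weighted cdga $\cM(Y)^G$ satisfies the hypotheses of Lemma~\ref{lem:decalage}, which gives the assertion.

For (3), put $P=\bigotimes_k\mathrm{pr}_k^*L^{\chi_k}$. The maps
\[
Z_j\longrightarrow P^\times\times F,\qquad(e,z,\rho)\longmapsto\Bigl(\bigotimes_k\rho(e_k)^{\chi_k},\ z\Bigr),
\]
together with $\chi:\Lambda_j\subset\Z^m\to\Z$, are morphisms of pairs compatible with the arrows of $J$. They induce a map $\cM(P^\times\times F,\Z)\to\cM(Y)$. At $\hbar=0$ this is the map $\cW(Y)\to\lim_j\cW(Y\times_BR_j)$ used in \eqref{eq:fibers}. The two Bockstein operators therefore agree, and Lemma~\ref{lem:constant}(3) applies.
\end{proof}

\section{From Kummer varieties to Bogomolov--Guan manifolds}\label{sec:geometry}

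From now on $A=E\times F$ and $K=K_n(A)$.

\subsection{The Bogomolov--Guan manifold as a twist}

Projecting the cycle of a subscheme $Z\subset A$ to $E$ defines a morphism $K\to\P$. If $Z$ lies over $\Delta$, then $Z\subset\Delta\times F$ as schemes. This also holds for the universal subscheme, which is reduced.

An element $f\in\cG_\Delta$ defines the automorphism $\mathsf t_f(e,z)=(e,z+f(e))$ of $\Delta\times F$. If $\Delta=\sum_i[e_i]$, then $\mathsf t_f$ changes the sum of the $F$-coordinates of $Z$ by $\Nm(f)=\sum_if(e_i)$. The formula
\begin{equation}\label{eq:action}
f*Z=\mathsf t_{\Nm(f)-mf}(Z)
\end{equation}
therefore preserves this sum, and makes $K$ a $\cG$-variety. Applied to each coordinate, it makes $A_0$ a $\cG$-variety over $B$.

\begin{Prop}\label{prop:twist}
The manifold $Q_{n,t}$ is biholomorphic to $K^\tau$.
\end{Prop}

\begin{proof}
The twist $K^\tau$ is a compact complex manifold. It is connected, because its dense open part over the reduced divisors is a bundle with fiber $F^n$.

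Let $W_0\subset A^{[m]}$ be the zero fiber of the summation map to $E$. Translation identifies $W_0$ with $(K\times F)/F[m]$, so $W_0/F=K/F[m]$. An element $\rho\in R_\Delta$ gives the generator $\rho^m$ of $\cL|_\Delta$, and hence an $F$-equivariant isomorphism
\[
i_\rho:\Delta\times F\longrightarrow S\times_E\Delta .
\]
In this way a local section of $R$ identifies $W_0$ with $W$ over an open subset of $\P$. For $\phi\in\cU_\Delta$ we have $i_{\phi\rho}=i_\rho\circ\mathsf t_{m\tau(\phi)}$. By \eqref{eq:action}, $i_{\phi\rho}(\tau(\phi)*Z)$ is then the translate of $i_\rho(Z)$ by $\Nm(\tau(\phi))\in F$. So $(Z,\rho)\mapsto i_\rho(Z)$ descends to a holomorphic map
\[
K^\tau\longrightarrow W/F,
\]
which locally over $\P$ is the quotient map $K\to K/F[m]$. The group $F[m]$ acts faithfully on $K$ and preserves the symplectic form, so it acts freely in codimension one. Our map is thus finite of degree $m^2$, and \'etale over the smooth locus $O\subset W/F$.

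The map \eqref{eq:bogomolov} is also \'etale over $O$. Indeed, the holomorphic volume form of $O$ pulls back to a nonzero top form on the complement of a subset of codimension at least two in $Q_{n,t}$. This form extends, and it has no zeros because the canonical bundle is trivial. The preimage of $O$ in $Q_{n,t}$ is simply connected, so $\pi_1(O)$ has order $m^2$. Hence both maps restrict to the universal cover of $O$. The extension of this cover to a normal space finite over $W/F$ is unique.
\end{proof}

Let $\widetilde K=(K\times_\P B)_{\mathrm{red}}$. It is a $\cG$-variety over $B$ with a compatible action of $S_m$. As topological spaces, $\widetilde K/S_m=K$ and $\widetilde K^\tau/S_m=K^\tau$. In particular $\H^i(\widetilde K)^{S_m}=\H^i(K)$ is of weight $i$. Let $D_K$ be the restriction of $D_{\widetilde K}$ to $\H^*(K)$. Theorem~\ref{thm:twist}(2) and Proposition~\ref{prop:twist} show that
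\begin{equation}\label{eq:abstract-model}
(\H^*(K),D_K)\ \text{ is a model of }\ Q_{n,t}.
\end{equation}

\subsection{The differential on the sectors}

For $g\in S_m$, consider the pairs $(Z,s)\in K\times A_0^g$ such that $Z$ has cycle $\sum_i[s_i]$, and such that $s_i=s_k$ only when $i,k$ lie in the same cycle of $g$. Let $\Gamma_g$ be the closure of this set. It has pure dimension $2n-|g|$, and as a correspondence it defines
\[
\iota_g:\H^*(A_0^g)\longrightarrow\H^{*+2|g|}(K).
\]
The precise form of \eqref{eq:sectors} is as follows. The additive statement is due to \cite{GS93,dCM04}, and the multiplicative one is the cohomological realization of Case~(B) of \cite{FTV19}.

\begin{Thm}[Fu--Tian--Vial]\label{thm:FTV}
There are nonzero rational numbers $c_g$, depending only on the conjugacy class of $g$, such that $\sum_gc_g\iota_g:\cK_n\to\H^*(K)$ is an isomorphism of graded algebras.
\end{Thm}

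Choose $x,w\in\H^1(E)$ and $u,v\in\H^1(F)$ such that
\begin{equation}\label{eq:basis}
\int_Exw=\int_Fuv=1,\qquad\per(u)=0,\qquad\varepsilon\,t\per(v)=1 .
\end{equation}
This is possible over $\Q$ because $t\ne0$.

\begin{Prop}\label{prop:sectors}
For the basis \eqref{eq:basis}, one has $D_K\circ\iota_g=\iota_g\circ D$ for every $g\in S_m$.
\end{Prop}

\begin{proof}
Consider the map $A_0\to B\times F$ which retains the $i$-th $F$-coordinate. By \eqref{eq:action}, it is equivariant for the action of Theorem~\ref{thm:twist}(3) with $\chi_i=1-m$ and $\chi_k=1$ for $k\ne i$. Since $c_1(L)=t\,xw$, parts (1) and (3) of that theorem show that $D_{A_0}$ is given by \eqref{eq:D}.

The subvariety $A_0^g$ is $\cG$-stable. So is each of its components, because the fibers of $\cG$ are connected. Restriction from $A_0$ to a component is surjective on cohomology, and hence $D_{A_0^g}=D$.

The set defining $\Gamma_g$ is stable under the diagonal action of $\cG$. As $\cG\to\P$ is smooth, its closure is stable too. Let $\Gamma\to\Gamma_g$ be a projective resolution which is functorial for smooth morphisms \cite[Theorem~3.36]{Kol07}. The projection and the action map $\cG\times_\P\Gamma_g\to\Gamma_g$ are both smooth, so the two pullbacks of $\Gamma$ agree and the action lifts. Thus $\Gamma$ is a smooth projective $\cG$-variety over $B$, with equivariant maps
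\[
A_0^g\xleftarrow{\ \varphi_1\ }\Gamma\xrightarrow{\ \varphi_2\ }K,\qquad\iota_g=\varphi_{2*}\varphi_1^* .
\]
The map $\varphi_1$ is a morphism over $B$, and $\varphi_2$ factors through a morphism $\Gamma\to\widetilde K$ over $B$. By Theorem~\ref{thm:twist}(1), both $\varphi_1^*$ and $\varphi_2^*$ commute with the derivations.

Let $Y$ be $K$ or a connected component of $\Gamma$. Then $(\H^*(Y),D_Y)$ is a model of $Y^\tau$, which is a compact complex manifold of the same dimension as $Y$. Its top cohomology is nonzero, so $\int_Y\circ\,D_Y=0$. By Lemma~\ref{lem:gysin}, $\varphi_{2*}$ commutes with the derivations as well.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $A=E\times F$ and the basis \eqref{eq:basis}, Theorem~\ref{thm:FTV} and Proposition~\ref{prop:sectors} give an isomorphism of cdgas $(\cK_n,D)\cong(\H^*(K),D_K)$. By \eqref{eq:abstract-model}, this is a model of $Q_{n,t}$. By Lemma~\ref{lem:cdga}, its isomorphism class depends only on $n$.

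Every $\BG_n$-manifold is diffeomorphic to some $Q_{n,t}$, so it has the same model. These manifolds are compact and simply connected, so the model determines their rational homotopy type \cite{Sul77}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:massey}]
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:low} and Proposition~\ref{prop:massey}.
\end{proof}

\begin{Rem}
Lemma~\ref{lem:low} also recovers the equality $b_3(X)=3$ of \cite{RO26}. For a simply connected space, the rank of $\pi_3$ is $b_3$ plus the dimension of the kernel of $\Sym^2\H^2\to\H^4$. Hence $\pi_3(X)$ has rank seven for $n=2$ and rank six for $n\ge3$.
\end{Rem}

\section{Further directions}\label{sec:questions}

Give a monomial on $A_0^g$ the auxiliary degree $|g|/2$ plus its number of $v$-factors. This grading of $\cK_n$ is multiplicative, takes values in $[0,n]$, and is lowered by one under $D$. Homotopy transfer then gives a minimal $C_\infty$-model whose $k$-ary operation raises the auxiliary degree by $k-2$. All its operations of arity greater than $n+2$ vanish, whereas Theorem~\ref{thm:massey} shows that the ternary one cannot be removed.

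\begin{Ques}
Do $\BG_n$-manifolds carry nontrivial Massey products whose length tends to infinity with $n$?
\end{Ques}

Lemma~\ref{lem:descent} is topological, and our argument gives no information on the Dolbeault algebra. A positive answer to the next question would bear on the problem of Dolbeault formality raised in \cite{RO26}.

\begin{Ques}
Is $\H^{*,*}(K)$, with the $(0,1)$-component of $D_K$, a model of the Dolbeault algebra of $Q_{n,t}$?
\end{Ques}

Finally, Step~2 of Section~\ref{sec:twist} uses that $K\to\P^n$ is isotrivial, through the constant subgroups of $\cG$.

\begin{Ques}
Let $Y$ be a projective hyper-K\"ahler manifold with a Lagrangian fibration. Does every Shafarevich--Tate twist of $Y$ have a model of the form $(\H^*(Y),D)$?
\end{Ques}

\begin{thebibliography}{DGMS75}

\bibitem[Aba24]{Aba24}
A.~Abasheva.
\newblock Shafarevich--Tate groups of holomorphic Lagrangian fibrations II.
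\newblock arXiv:2407.09178v5.

\bibitem[Bea83]{Bea83}
A.~Beauville.
\newblock Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle.
\newblock {\em J. Differential Geom.}, 18:755--782, 1983.

\bibitem[BKKY22]{BKKY22}
F.~Bogomolov, N.~Kurnosov, A.~Kuznetsova, and E.~Yasinsky.
\newblock Geometry and automorphisms of non-K\"ahler holomorphic symplectic manifolds.
\newblock {\em Int. Math. Res. Not. IMRN}, 2022(16):12302--12341, 2022.

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud.
\newblock {\em N\'eron Models}.
\newblock Springer, 1990.

\bibitem[Bog96a]{Bog96a}
F.~A. Bogomolov.
\newblock On Guan's examples of simply connected non-K\"ahler compact complex manifolds.
\newblock {\em Amer. J. Math.}, 118:1037--1046, 1996.

\bibitem[Bog96b]{Bog96b}
F.~A. Bogomolov.
\newblock On the cohomology ring of a simple hyperk\"ahler manifold (on the results of Verbitsky).
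\newblock {\em Geom. Funct. Anal.}, 6:612--618, 1996.

\bibitem[CH20]{CH20}
J.~Cirici and G.~Horel.
\newblock Mixed Hodge structures and formality of symmetric monoidal functors.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 53:1071--1104, 2020.

\bibitem[dCM04]{dCM04}
M.~A. de~Cataldo and L.~Migliorini.
\newblock The Chow motive of semismall resolutions.
\newblock {\em Math. Res. Lett.}, 11:151--170, 2004.

\bibitem[Del71]{Del71}
P.~Deligne.
\newblock Th\'eorie de Hodge II.
\newblock {\em Publ. Math. IH\'ES}, 40:5--57, 1971.

\bibitem[DGMS75]{DGMS75}
P.~Deligne, P.~Griffiths, J.~Morgan, and D.~Sullivan.
\newblock Real homotopy theory of K\"ahler manifolds.
\newblock {\em Invent. Math.}, 29:245--274, 1975.

\bibitem[EH24]{EH24}
C.~Emprin and G.~Horel.
\newblock Weight structures and formality.
\newblock arXiv:2406.19142.

\bibitem[FG03]{FG03}
B.~Fantechi and L.~G\"ottsche.
\newblock Orbifold cohomology for global quotients.
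\newblock {\em Duke Math. J.}, 117:197--227, 2003.

\bibitem[FHT01]{FHT01}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas.
\newblock {\em Rational Homotopy Theory}.
\newblock Springer, 2001.

\bibitem[FTV19]{FTV19}
L.~Fu, Z.~Tian, and C.~Vial.
\newblock Motivic hyper-K\"ahler resolution conjecture, I: Generalized Kummer varieties.
\newblock {\em Geom. Topol.}, 23:427--492, 2019.

\bibitem[GS93]{GS93}
L.~G\"ottsche and W.~Soergel.
\newblock Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces.
\newblock {\em Math. Ann.}, 296:235--245, 1993.

\bibitem[Gua95a]{Gua95a}
D.~Guan.
\newblock Examples of compact holomorphic symplectic manifolds which are not K\"ahlerian. II.
\newblock {\em Invent. Math.}, 121:135--145, 1995.

\bibitem[Gua95b]{Gua95b}
D.~Guan.
\newblock Examples of compact holomorphic symplectic manifolds which are not K\"ahlerian. III.
\newblock {\em Internat. J. Math.}, 6:709--718, 1995.

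\bibitem[Gua25]{Gua25}
D.~Guan.
\newblock Examples of compact simply connected holomorphic symplectic manifolds which are not formal.
\newblock {\em Axioms}, 14(3):226, 2025.

\bibitem[Kol07]{Kol07}
J.~Koll\'ar.
\newblock {\em Lectures on Resolution of Singularities}.
\newblock Princeton University Press, 2007.

\bibitem[KRO26]{KRO26}
N.~Kurnosov and \'A.~D. R\'ios Ortiz.
\newblock Hodge theory and topology of Bogomolov--Guan manifolds.
\newblock arXiv:2611.01210.

\bibitem[KS90]{KS90}
M.~Kashiwara and P.~Schapira.
\newblock {\em Sheaves on Manifolds}.
\newblock Springer, 1990.

\bibitem[Mor78]{Mor78}
J.~W. Morgan.
\newblock The algebraic topology of smooth algebraic varieties.
\newblock {\em Publ. Math. IH\'ES}, 48:137--204, 1978.

\bibitem[Nav87]{Nav87}
V.~Navarro Aznar.
\newblock Sur la th\'eorie de Hodge--Deligne.
\newblock {\em Invent. Math.}, 90:11--76, 1987.

\bibitem[RO26]{RO26}
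\'A.~D. R\'ios Ortiz.
\newblock Bogomolov--Guan manifolds are not formal.
\newblock arXiv:2609.26768.

\bibitem[Sul77]{Sul77}
D.~Sullivan.
\newblock Infinitesimal computations in topology.
\newblock {\em Publ. Math. IH\'ES}, 47:269--331, 1977.

\bibitem[Ver96]{Ver96}
M.~Verbitsky.
\newblock Cohomology of compact hyperk\"ahler manifolds and its applications.
\newblock {\em Geom. Funct. Anal.}, 6:601--611, 1996.

\end{thebibliography}

\end{document}
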